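\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\textbf{On the atomic limit of the orbital susceptibility:\\
A short proof of the Larmor--Van Vleck formula.}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Savoie's theorem on a non-interacting Fermi gas in a three-dimensional crystal with large lattice spacing $R$: at zero temperature, the leading term of the orbital susceptibility is the sum of the Larmor and Van Vleck contributions of one atom. We start from the same positive-temperature formula as the original proof and write its integrand as a polynomial in the resolvent and the momenta. One Combes--Thomas estimate then reduces the crystal to the atom, and cyclicity of the trace evaluates the atomic term. The remainder is exponentially small in $R$, whereas the original bound is exponentially small in $R^\alpha$, $\alpha<1$.
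\end{abstract}

\noindent\textbf{MSC number}: 81Q10, 81Q15, 82B10, 82D40.

\tableofcontents

\section{Introduction \& the main result.}

\subsection{A historical review.}

Langevin \cite{La} explained the diamagnetism of atoms by a term proportional to the mean square radius of the electron orbits, now called the Larmor contribution. Van Vleck \cite{VV} showed that quantum mechanics adds a paramagnetic term. Both appear when an atomic energy level is expanded to second order in the magnetic field.

For a crystal, the susceptibility is defined by a thermodynamic limit. Fukuyama \cite{Fu} expressed it as the trace of a product of resolvents and velocities. Briet and Savoie \cite{BS} proved that the limit exists at positive temperature and gave a resolvent formula for it. Briet, Cornean and Savoie \cite{BCS} studied the zero-temperature limit for Bloch electrons.

Savoie \cite{Sa} connected the two descriptions. He proved that the Larmor and Van Vleck contributions give the leading term of the bulk susceptibility when the atoms are far apart. Ogata and Fukuyama \cite{OF} later obtained the same two terms by sum rules, at the level of theoretical physics, for orbitals that do not overlap. We know of no rigorous proof other than that of \cite{Sa}.

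\subsection{Why another proof?}

The proof in \cite{Sa} builds a parametrix for the periodic resolvent from three families of cutoffs, and controls it by pointwise kernel bounds and four trace lemmas. It imports tight-binding asymptotics of the bands and a theorem on the Fermi energy. It then identifies the atomic term by pointwise decay of eigenfunctions, gauge invariant magnetic perturbation theory, the Feshbach formula and the Sz.-Nagy transformation.

None of these steps is needed below. Most of the work is done by the identity $[X_j,G]=-iGp_jG$, where $G$ is a resolvent. The shorter argument also gives the exponential remainder that was expected, but not proved, in \cite[Sec.~1.5]{Sa}.

\subsection{The setting and the main result.}

Let $X_j$ be the position operators on $L^2(\R^3)$, and put
\[
p:=-i\nabla,\qquad L_3:=X_1p_2-X_2p_1,\qquad r^2:=X_1^2+X_2^2,\qquad \mathbf a(x):=\tfrac12(-x_2,x_1,0).
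\]
We write $\cH^s$ for the Sobolev spaces, $\chi_Q$ for the indicator function of a set $Q$, and $\Omega_R:=(-\frac R2,\frac R2)^3$. The atom and the crystal are described by
\[
H_P:=\tfrac12p^2+u,\qquad H_R:=\tfrac12p^2+V_R,\qquad V_R:=\sum_{\upsilon\in\Z^3}u(\cdot-R\upsilon).
\]
The assumptions are those of \cite{Sa}:
\begin{itemize}
\item[$(\mathscr A_{\rm r})$] $u$ is real, of class $\mathcal C^1$, and has compact support;
\item[$(\mathscr A_{\rm m})$] the negative spectrum of $H_P$ is not empty;
\item[$(\mathscr A_{\rm nd})$] each negative eigenvalue of $H_P$ is simple.
\end{itemize}
Thus $\sigma(H_P)$ consists of $[0,\infty)$ and of eigenvalues $\lambda_1<\dots<\lambda_\tau<0$. We set $\lambda_{\tau+1}:=0$. Let $\Phi_l$ be normalized eigenfunctions and $\Pi_l$ the eigenprojections. Let $S_l$ be the reduced resolvent, which is the inverse of $H_P-\lambda_l$ on $\ker\Pi_l$ and vanishes on $\operatorname{Ran}\Pi_l$. Then
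\begin{equation}\label{laurent}
(H_P-\xi)^{-1}=\frac{\Pi_l}{\lambda_l-\xi}+S_l+\cO(\xi-\lambda_l).
\end{equation}

The particles have charge $q$. In a field of strength $B$ along the third axis, put $b:=qB/c$. Let $H_{R,L}(b)$ be the Dirichlet realization of $\frac12(p-b\mathbf a)^2+V_R$ in $\Omega_L$. At inverse temperature $\beta$ and chemical potential $\mu$, the pressure is
\[
P_{R,L}:=\frac1{\beta|\Omega_L|}\Tr\ln\big(1+\e^{\beta(\mu-H_{R,L}(b))}\big).
\]
The bulk density and the bulk susceptibility at zero field are
\[
\rho_R(\beta,\mu):=\lim_{L\to\infty}\partial_\mu P_{R,L}\big|_{b=0},\qquad
\mathcal X_R(\beta,\mu):=\Big(\frac qc\Big)^2\lim_{L\to\infty}\partial_b^2P_{R,L}\big|_{b=0}.
\]
For a bounded real potential $V$, let $G:=(\frac12p^2+V-\xi)^{-1}$, and define $T_1$, $T_2$ and $K_V$ by
\begin{equation}\label{defT}
\begin{gathered}
T_1(x,y):=\mathbf a(x-y)\cdot i\nabla_xG(x,y),\qquad
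T_2(x,y):=\tfrac12\mathbf a^2(x-y)\,G(x,y),\\
K_V(\xi):=G\,(T_1^2-T_2).
\end{gathered}
\end{equation}
For a cube $Q$, put $\kappa_{V,Q}(\xi):=\Tr\{\chi_QK_V(\xi)\chi_Q\}$.

Apart from textbook spectral theory, we quote three facts. They ensure that the objects in the theorem exist, and they are inputs of \cite{Sa} as well. None of them concerns the limits $\beta\to\infty$ or $R\to\infty$.

\medskip\noindent
\textbf{(F1)} (\cite[Sec.~XIII.16]{RS}, \cite[Prop.~2.1]{BCS}.) For $k\in\T^3:=\R^3/\Z^3$, let $E_{R,1}(k)\le E_{R,2}(k)\le\dots$ be the eigenvalues of $\frac12p^2+V_R$ in $\Omega_R$ with the boundary conditions $\psi(x+R\upsilon)=\e^{2\pi ik\cdot\upsilon}\psi(x)$. They are continuous in $k$, the union of their ranges (the bands) is $\sigma(H_R)$, and
\begin{equation}\label{density}
|\Omega_R|\,\rho_R(\beta,\mu)=\sum_{l\ge1}\int_{\T^3}\frac{\mathrm dk}{1+\e^{\beta(E_{R,l}(k)-\mu)}}.
\end{equation}
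In particular, $\rho_R(\beta,\cdot)$ is an increasing bijection from $\R$ onto $(0,\infty)$.

\medskip\noindent
\textbf{(F2)} (\cite[Thm.~1.2 and Sec.~1.3]{BS}, periodic case.) Let $\mathscr C_\beta$ be the positively oriented boundary of the half-strip $\{\Re\xi\ge\inf\sigma(H_R)-1,\ |\Im\xi|\le\frac\pi{2\beta}\}$. For all $\beta,R>0$ and $\mu\in\R$,
\begin{equation}\label{start}
|\Omega_R|\,\mathcal X_R(\beta,\mu)=\Big(\frac qc\Big)^2\frac i{\pi\beta}\int_{\mathscr C_\beta}\ln\big(1+\e^{\beta(\mu-\xi)}\big)\,\kappa_{V_R,\Omega_R}(\xi)\dd\xi .
\end{equation}

\medskip\noindent
\textbf{(F3)} (\cite[Thm.~6.1]{AHS}.) Let $H_P(b):=\frac12(p-b\mathbf a)^2+u$ and $l\le\tau$. There is a neighborhood of $\lambda_l$ in which, for all small $b$, the spectrum of $H_P(b)$ is one simple eigenvalue $\lambda_l(b)$. Moreover $\lambda_l(b)\to\lambda_l$ as $b\to0$.

\begin{theorem}\label{main}
Assume $(\mathscr A_{\rm r})$, $(\mathscr A_{\rm m})$ and $(\mathscr A_{\rm nd})$, and fix $n_0\in\{1,\dots,\tau\}$. Let $\mu_R(\beta)$ be the solution of $\rho_R(\beta,\mu)=n_0/|\Omega_R|$. Let $\Gamma$ be a positively oriented simple closed contour with $\lambda_1,\dots,\lambda_{n_0}$ inside and the rest of $\sigma(H_P)$ outside, and set
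\[
\mathscr X_P(n_0):=-\Big(\frac qc\Big)^2\frac i\pi\Tr\int_\Gamma\xi\,K_u(\xi)\dd\xi .
\]
$\mathrm{(i)}$. There is $\delta>0$ such that, for large $R$, the following limit exists and satisfies
\[
\lim_{\beta\to\infty}\mathcal X_R\big(\beta,\mu_R(\beta)\big)=\frac{\mathscr X_P(n_0)}{|\Omega_R|}+\cO\big(\e^{-\delta R}\big).
\]
$\mathrm{(ii)}$. The functions $\lambda_l(\cdot)$ are smooth near $b=0$, and
\[
\mathscr X_P(n_0)=-\Big(\frac qc\Big)^2\sum_{l=1}^{n_0}\lambda_l''(0).
\]
$\mathrm{(iii)}$. One has $\mathscr X_P(n_0)=\mathscr X_{La}(n_0)+\mathscr X_{vV}(n_0)$, where
\[
\mathscr X_{La}(n_0):=-\frac14\Big(\frac qc\Big)^2\sum_{l=1}^{n_0}\langle\Phi_l,r^2\Phi_l\rangle,\qquad
\mathscr X_{vV}(n_0):=\frac12\Big(\frac qc\Big)^2\sum_{l=1}^{n_0}\langle L_3\Phi_l,S_lL_3\Phi_l\rangle .
\]
\end{theorem}

\begin{remark}
This contains \cite[Thm.~1.1]{Sa}, where the remainder in (i) is $\cO(\e^{-\delta R^\alpha})$ for each $0<\alpha<1$. As there, $\mathscr X_{vV}$ includes the transitions to the continuous spectrum.
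\end{remark}

\subsection{Outline of the proof of Theorem \ref{main}.}

The factors $x_j-y_j$ in \eqref{defT} are commutators with $X_j$, so $K_V$ is a polynomial in $G$, $p_1G$ and $p_2G$. By the method of Combes and Thomas \cite{CT}, a change of $V$ at distance $d$ from $Q$ therefore changes $\kappa_{V,Q}$ by an amount exponentially small in $d$.

The min-max principle puts the Fermi energy in a gap. Cutting $\mathscr C_\beta$ in that gap, as in \cite{Sa}, turns \eqref{start} into an integral over $\Gamma$ when $\beta\to\infty$. We then compare $V_R$ with $u$ in the central cell, and $u$ with $0$ in every other cell. What remains is a trace over the whole space for one atom.

To compute it we use that the trace of a residue is cyclic, a device of Gohberg and Sigal \cite{GS}. Up to cyclic permutations, $8K_u$ turns out to be the $\xi$-derivative of $(L_3G)^2-r^2G$. One integration by parts then removes the Fermi energy and proves (iii). Part (ii) follows from (iii) by second order perturbation theory in weighted spaces.

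\subsection{Discussion on the assumptions.}

Our arguments never differentiate $u$. For (i) and (iii), assumption $(\mathscr A_{\rm nd})$ serves only to give $\lambda_{n_0}<\lambda_{n_0+1}$. The same proof therefore covers filled degenerate shells: repeat the eigenvalues according to multiplicity, and let $\Pi_l$ project onto the whole eigenspace. We do not address partly filled shells, the open problem of \cite[Sec.~1.6]{Sa}.

\subsection{The content of the paper.}

Sec.~\ref{sec:res} proves two lemmas on resolvents. Sec.~\ref{sec:proof} proves the theorem, except for the atomic trace computation, which is carried out in Sec.~\ref{sec:app}.

\section{Commutators and locality for the resolvent.}\label{sec:res}

Let $L^2_n:=\{\psi:(1+|x|)^n\psi\in L^2(\R^3)\}$ for $n\in\mathbb N$, and $\sD:=\bigcap_nL^2_n$. The first lemma allows a magnetic field, which is needed only for (ii). Recall that $\mathcal C_0^\infty(\R^3)$ is a core for the operator $H$ below.

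\begin{lemma}\label{weights}
Let $V$ be real and bounded, $b\in\R$, $v:=p-b\mathbf a$, $H:=\frac12v^2+V$ and $G:=(H-\xi)^{-1}$. The operators $G$ and $v_kG$ are bounded on $L^2_n$ by a constant that depends only on $n$ and on upper bounds for $\|V\|_\infty$, $|\xi|$ and $\|G\|$. As operators on $L^2_n$ they are meromorphic in $\xi$ off $\sigma_{\rm ess}(H)$, with principal parts of finite rank. On $\sD$,
\begin{equation}\label{comm}
[X_j,G]=-iG\,v_jG,\qquad [X_j,v_kG]=i\delta_{jk}G-i\,v_kG\,v_jG .
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ the bound follows from $\frac12\sum_k\|v_kG\psi\|^2=\langle G\psi,\psi+(\xi-V)G\psi\rangle$. Meromorphy follows from the spectral theorem and $v_kG(\xi)=v_kG(i)\{1+(\xi-i)G(\xi)\}$.

The map $A\mapsto\e^{-itX_j}A\e^{itX_j}$ sends $v_k$ to $v_k+t\delta_{jk}$, and $H$ to $H+tv_j+\frac{t^2}2$. For small $t$ it thus sends $G$ to $G\{1+(tv_j+\frac{t^2}2)G\}^{-1}$. So for $A=G$ or $v_kG$, the conjugated operator is norm differentiable at $t=0$. By Stone's theorem $A$ preserves the domain of $X_j$, and the derivative gives \eqref{comm} on that domain. By iteration, for every multi-index $\nu$,
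\[
X^\nu A=\sum_{\nu'\le\nu}A_{\nu,\nu'}X^{\nu'}\quad\text{on }L^2_{|\nu|},
\]
where the $A_{\nu,\nu'}$ are fixed polynomials in $G,v_1G,v_2G,v_3G$. This reduces every $n$ to $n=0$.
\end{proof}

In particular, the Laurent coefficients of $(H_P-\xi)^{-1}$ and $p_j(H_P-\xi)^{-1}$ at $\lambda_l$ preserve $\sD$. Hence $\Phi_l$ and $p_j\Phi_l$ belong to $\sD$, and the expressions in (iii) are well defined.

Now let $b=0$. The kernel of $[X_j,A]$ is $(x_j-y_j)A(x,y)$. So \eqref{defT} and \eqref{comm} give
\begin{align}
2T_1&=[X_2,p_1G]-[X_1,p_2G]=i\,(p_2G\,p_1G-p_1G\,p_2G),\label{T1}\\
4T_2&=\frac12\sum_{j=1}^2\big[X_j,[X_j,G]\big]=G^2-\sum_{j=1}^2G\,p_jG\,p_jG .\label{T2}
\end{align}
Therefore $K_V$ is a fixed linear combination of products
\begin{equation}\label{word}
GA_1G\cdots A_mG,\qquad 2\le m\le4,\quad A_i\in\{1,p_1,p_2\}.
\end{equation}
Products of this type are familiar from \cite{Fu}.

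\begin{lemma}\label{local}
Put $N_V(\xi):=(1+\|V\|_\infty+|\xi|)(1+\|G\|)$, and let $Q$ be a cube.\\
$\mathrm{(a)}$. The function $\kappa_{V,Q}$ is holomorphic on the resolvent set of $\frac12p^2+V$, and $|\kappa_{V,Q}|\le C|Q|N_V^5$ with an absolute constant $C$.\\
$\mathrm{(b)}$. For each $N$ there are $C,\vartheta>0$, depending only on $N$, with the following property. If $N_V(\xi),N_{V'}(\xi)\le N$ and $\dist(Q,\supp(V-V'))\ge d\ge0$, then
\[
|\kappa_{V,Q}(\xi)-\kappa_{V',Q}(\xi)|\le C|Q|\,\e^{-\vartheta d}.
\]
\end{lemma}

\begin{proof}
(a). We have
\begin{equation}\label{sob}
\|G\|_{\cH^{s-2}\to\cH^s}\le CN_V(\xi),\qquad s=0,1,2.
\end{equation}
For $s=2$ this follows from $\frac12p^2G=1+(\xi-V)G$. Duality gives $s=0$, and interpolation gives $s=1$. By the resolvent identity, $G$ is holomorphic in these norms.

Consider a product $GA_1G\cdots A_mG$ with $m\ge2$, in which each $A_i$ is bounded from $L^2$ to $\cH^{-1}$ and from $\cH^1$ to $L^2$. Its five rightmost factors act as
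\begin{equation}\label{chain}
\cH^{-2}\xrightarrow{\ G\ }L^2\xrightarrow{\ A_m\ }\cH^{-1}\xrightarrow{\ G\ }\cH^1\xrightarrow{\ A_{m-1}\ }L^2\xrightarrow{\ G\ }\cH^2,
\end{equation}
and each further pair $GA_i$ preserves $\cH^2$. So the product is bounded from $\cH^{-2}$ to $\cH^2$. The squared Hilbert--Schmidt norm of $\chi_Q(1-\Delta)^{-1}$ is $|Q|/8\pi$. Hence the trace norm obeys
\begin{equation}\label{tracenorm}
\|\chi_QY\chi_Q\|_1\le|Q|\,\|Y\|_{\cH^{-2}\to\cH^2}
\end{equation}
for any operator $Y$. Applied to \eqref{word}, this proves (a).

(b). Let $\varphi$ be the convolution of $\min\{\dist(\cdot,Q),d\}$ with a fixed mollifier supported in the unit ball. Then $\varphi$ is bounded, $\varphi\le1$ on $Q$, and $\varphi\ge d-1$ on $\supp(V-V')$. Its derivatives are bounded independently of $Q$ and $d$. For $0<\vartheta\le1$, write $\tilde Y:=\e^{-\vartheta\varphi}Y\e^{\vartheta\varphi}$. Then $\tilde p=p-i\vartheta\nabla\varphi$, and
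\[
\tilde H-H=-\vartheta\nabla\varphi\cdot\nabla-\tfrac\vartheta2\Delta\varphi-\tfrac{\vartheta^2}2|\nabla\varphi|^2
\]
has norm $\cO(\vartheta)$ from $\cH^s$ to $\cH^{s-2}$ for $s=0,1,2$. If $\vartheta=\vartheta(N)$ is small, a Neumann series shows that $\tilde G=\{1+G(\tilde H-H)\}^{-1}G$ obeys \eqref{sob} with $2C$ in place of $C$.

Let $G'$ be the resolvent for $V'$. In \eqref{word}, replace the resolvents one at a time, using $G-G'=G(V'-V)G'$. This writes $K_V-K_{V'}$ as a fixed linear combination of terms
\[
Y\,(V'-V)\,Y'=\e^{\vartheta\varphi}\;\tilde Y\,\big\{\e^{-\vartheta\varphi}(V'-V)\big\}\,Y' .
\]
Here $Y=GA_1\cdots G$ and $Y'=G'\cdots A_mG'$ contain at least four resolvents in total. The function in braces is bounded by $2N\e^{-\vartheta(d-1)}$. By \eqref{chain}, $\tilde Y\{\cdots\}Y'$ has norm at most $C\e^{-\vartheta d}$ from $\cH^{-2}$ to $\cH^2$. Since $\e^{\vartheta\varphi}\le\e$ on $Q$, \eqref{tracenorm} completes the proof.
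\end{proof}

\section{Proof of Theorem \ref{main}.}\label{sec:proof}

\subsection{Proof of $\mathrm{(i)}$.}

We take $R$ so large that $\supp u\subset\Omega_{R/2}$. Then $V_R=u$ on $\Omega_R$, and $\|V_R\|_\infty=\|u\|_\infty$.

\subsubsection{The bands and the Fermi energy.}

Put $E_-:=\max_kE_{R,n_0}(k)$, $E_+:=\min_kE_{R,n_0+1}(k)$ and $\mathscr E_R:=\frac12(E_-+E_+)$. The limit in (b) below is a case of \cite[Thm.~1.1]{BCS}; we include a direct proof.

\begin{proposition}\label{fermi}
$\mathrm{(a)}$. For $l\le\tau+1$, $E_{R,l}(k)\to\lambda_l$ as $R\to\infty$, uniformly in $k$.\\
$\mathrm{(b)}$. For large $R$, one has $E_-<E_+$ and $\lim_{\beta\to\infty}\mu_R(\beta)=\mathscr E_R$.
\end{proposition}

\begin{proof}
(a). Let $\mathfrak h(\psi):=\int(\frac12|\nabla\psi|^2+u|\psi|^2)$. The $l$-th min-max value of $H_P$ is $\lambda_l$, also for $l=\tau+1$. Given $\varepsilon>0$, there is thus an $l$-dimensional subspace of $\mathcal C_0^\infty(\R^3)$ on which $\mathfrak h(\psi)\le(\lambda_l+\varepsilon)\|\psi\|^2$. For large $R$ its elements are supported in $\Omega_R$, so $E_{R,l}(k)\le\lambda_l+\varepsilon$ for all $k$.

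For the lower bound, choose smooth real $j_1,j_2$ with $j_1^2+j_2^2=1$, $j_1=1$ on $\Omega_{R/2}$, $\supp j_1\subset\Omega_R$ and $|\nabla j_1|+|\nabla j_2|\le C/R$. Let $\psi\in\cH^1(\Omega_R)$ be normalized and orthogonal to $j_1\Phi_1,\dots,j_1\Phi_{l-1}$. Then $\mathfrak h(j_1\psi)\ge\lambda_l\|j_1\psi\|^2\ge\lambda_l$, because $\lambda_l\le0$. Also $\mathfrak h(j_2\psi)\ge0$, because $j_2u=0$. The IMS localization formula \cite[Thm.~3.2]{CFKS} gives
\[
\mathfrak h(\psi)=\sum_{i=1}^2\Big(\mathfrak h(j_i\psi)-\tfrac12\|\psi\nabla j_i\|^2\Big)\ge\lambda_l-CR^{-2}.
\]
Hence $E_{R,l}(k)\ge\lambda_l-CR^{-2}$.

(b). By (a), $E_-<E_+$ for large $R$. Fix such an $R$ and $\mu\in(E_-,E_+)$. By \eqref{density},
\[
|\Omega_R|\rho_R(\beta,\mu)-n_0=\sum_{l>n_0}\int_{\T^3}\frac{\mathrm dk}{1+\e^{\beta(E_{R,l}(k)-\mu)}}-\sum_{l\le n_0}\int_{\T^3}\frac{\mathrm dk}{1+\e^{\beta(\mu-E_{R,l}(k))}} .
\]
Each integrand is within a factor $2$ of $\e^{-\beta|E_{R,l}(k)-\mu|}$. The $E_{R,l}$ are continuous, and $\sum_l\int\e^{-E_{R,l}(k)}\dd k<\infty$ by comparison with $u=0$. So, as $\beta\to\infty$, the two sums are $\e^{-\beta(E_+-\mu+o(1))}$ and $\e^{-\beta(\mu-E_-+o(1))}$. If $\mu\ne\mathscr E_R$, their difference has the sign of $\mu-\mathscr E_R$ for large $\beta$. Since $\rho_R(\beta,\cdot)$ is increasing, (b) follows.
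\end{proof}

By (a), for large $R$ the contour $\Gamma$ has the first $n_0$ bands inside and all other bands outside. Moreover, $\mathscr E_R$ and $\dist(\Gamma,\sigma(H_R))^{-1}$ stay bounded as $R\to\infty$.

\subsubsection{The zero-temperature limit.}

Fix a large $R$ and put $\eta:=\frac14(E_+-E_-)$. Take $\beta$ so large that $\mu:=\mu_R(\beta)$ satisfies $|\mu-\mathscr E_R|\le\eta/2$. The integrand in \eqref{start} is holomorphic on the part $|\Re\xi-\mathscr E_R|\le\eta$ of the half-strip. Removing this part replaces $\mathscr C_\beta$ by two contours: a rectangle $\mathscr C^-$ around the first $n_0$ bands, and the boundary $\mathscr C^+$ of a half-strip around the others.

On both contours $|\Re\xi-\mu|\ge\eta/2$, and Lemma \ref{local}(a) gives $|\kappa_{V_R,\Omega_R}(\xi)|\le C_R\,\beta^5(1+|\xi|)^5$. Furthermore,
\[
\ln\big(1+\e^{\beta(\mu-\xi)}\big)=
\begin{cases}
\beta(\mu-\xi)+\cO\big(\e^{-\beta|\Re\xi-\mu|}\big)&\text{on }\mathscr C^-,\\[2pt]
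\cO\big(\e^{-\beta|\Re\xi-\mu|}\big)&\text{on }\mathscr C^+.
\end{cases}
\]
The error terms contribute $\cO(\beta^4\e^{-\beta\eta/2})$ to \eqref{start}. In the remaining term, Cauchy's theorem lets us replace $\mathscr C^-$ by $\Gamma$. By Proposition \ref{fermi}(b),
\begin{equation}\label{zeroT}
|\Omega_R|\lim_{\beta\to\infty}\mathcal X_R\big(\beta,\mu_R(\beta)\big)=\Big(\frac qc\Big)^2J_R,\qquad
J_R:=\frac i\pi\int_\Gamma(\mathscr E_R-\xi)\,\kappa_{V_R,\Omega_R}(\xi)\dd\xi .
\end{equation}

\subsubsection{From the crystal to the atom.}

The next identity involves only $H_P$. It is proved in Sec.~\ref{sec:app}.

\begin{proposition}\label{atom}
For every $\mu\in\R$, the operator $F(\mu):=\frac i\pi\int_\Gamma(\mu-\xi)K_u(\xi)\dd\xi$ has finite rank. Its trace does not depend on $\mu$, and equals
\begin{equation}\label{sl}
\Tr F(\mu)=\sum_{l=1}^{n_0}s_l,\qquad s_l:=\tfrac12\langle L_3\Phi_l,S_lL_3\Phi_l\rangle-\tfrac14\langle\Phi_l,r^2\Phi_l\rangle .
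\end{equation}
\end{proposition}

Let $Q_\upsilon:=\Omega_R+R\upsilon$ for $\upsilon\in\Z^3$. Since $F(\mathscr E_R)$ has finite rank, its trace is the sum of its traces over these cells. The free trace $\kappa_{0,Q_\upsilon}$ is holomorphic off $[0,\infty)$, hence on and inside $\Gamma$, so it may be subtracted under the integral. Therefore
\begin{align*}
J_R-\Tr F(\mathscr E_R)={}&\frac i\pi\int_\Gamma(\mathscr E_R-\xi)\,(\kappa_{V_R,Q_0}-\kappa_{u,Q_0})\dd\xi\\
&-\sum_{\upsilon\ne0}\frac i\pi\int_\Gamma(\mathscr E_R-\xi)\,(\kappa_{u,Q_\upsilon}-\kappa_{0,Q_\upsilon})\dd\xi .
\end{align*}
The support of $V_R-u$ is at distance at least $R/4$ from $Q_0$. For $\upsilon\ne0$, the support of $u$ is at distance at least $R|\upsilon|_\infty/4$ from $Q_\upsilon$. On $\Gamma$, the quantities $N_{V_R}$, $N_u$ and $N_0$ are bounded uniformly in large $R$. So Lemma \ref{local}(b) yields
\[
|J_R-\Tr F(\mathscr E_R)|\le C|\Omega_R|\Big(\e^{-\vartheta R/4}+\sum_{\upsilon\ne0}\e^{-\vartheta R|\upsilon|_\infty/4}\Big)\le C'|\Omega_R|\,\e^{-\vartheta R/4}.
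\]
By Proposition \ref{atom}, $(q/c)^2\Tr F(\mathscr E_R)=(q/c)^2\Tr F(0)=\mathscr X_P(n_0)$. With \eqref{zeroT}, this proves (i) for $\delta=\vartheta/4$. \qed

\subsection{Proof of $\mathrm{(ii)}$ and $\mathrm{(iii)}$.}

Part (iii) is \eqref{sl} with $\mu=0$. For (ii), it remains to show that $\lambda_l(\cdot)$ is smooth and that $\lambda_l''(0)=-s_l$.

As differential expressions, $H_P(b)=H_P+W_b$ with $W_b:=-\frac b2L_3+\frac{b^2}8r^2$. By (F3), there is a circle $\gamma$ around $\lambda_l$ whose distance to $\sigma(H_P(b))$ is bounded below for small $b$, and which encloses no point of this spectrum except $\lambda_l(b)$. For $\xi\in\gamma$ and small $b$, let $G_b:=(H_P(b)-\xi)^{-1}$. Let $A\in\{1,L_3,r^2\}$. Since $p=v+b\mathbf a$, Lemma \ref{weights} shows that $AG_b:L^2_{n+2}\to L^2_n$ is bounded uniformly in $b$ and $\xi$, for each $n$.

For $\psi\in\sD$ we have $(H_P(b')-\xi)G_b\psi=\psi+(W_{b'}-W_b)G_b\psi\in\sD$ in the sense of distributions. This also holds in the operator sense, because $\mathcal C_0^\infty$ is a core. Hence, on $\sD$,
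\[
AG_{b'}-AG_b=-AG_{b'}\,(W_{b'}-W_b)G_b .
\]
So $b\mapsto AG_b$ is Lipschitz in the norm $L^2_{n+4}\to L^2_n$. By the same identity it is then differentiable in the norm $L^2_{n+6}\to L^2_n$, with derivative $AG_b\,(\frac12L_3G_b-\frac b4r^2G_b)$. This derivative is built from operators of the same kind. By induction, derivatives of all orders exist, uniformly in $\xi\in\gamma$, each at the cost of finitely many powers of the weight.

Since $\Phi_l\in\sD$, the vector $\psi_b:=\frac i{2\pi}\int_\gamma G_b\Phi_l\dd\xi$ is therefore a smooth $L^2$-valued function of $b$. We have $\psi_0=\Phi_l$ and, by \eqref{laurent},
\[
\partial_b\psi_b\big|_{b=0}=\frac i{2\pi}\int_\gamma\frac{G_0L_3\Phi_l}{2(\lambda_l-\xi)}\dd\xi=\tfrac12S_lL_3\Phi_l .
\]
In particular $\langle\Phi_l,\psi_b\rangle=1+\cO(b^2)$. Now $H_P(b)\psi_b=\lambda_l(b)\psi_b$ and $H_P(b)\Phi_l=\lambda_l\Phi_l+W_b\Phi_l$. By self-adjointness,
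\[
\lambda_l(b)-\lambda_l=\frac{\langle W_b\Phi_l,\psi_b\rangle}{\langle\Phi_l,\psi_b\rangle}
=-\frac b2\langle L_3\Phi_l,\Phi_l\rangle-\frac{b^2}2s_l+\cO(b^3).
\]
The quotient is smooth near $b=0$, and the expansion gives $\lambda_l''(0)=-s_l$. \qed

\section{Appendix: Proof of Proposition \ref{atom}.}\label{sec:app}

Here $G:=(H_P-\xi)^{-1}$, and all operators act on $\sD$.

\medskip\noindent
\textit{Step 1: A cyclic trace.} Let $\mathcal A$ be the algebra of operator-valued functions of $\xi$ generated by $1$, $\xi$, $X_j$, $G$ and $p_jG$. Each element has a Laurent expansion at each $\lambda_l$, $l\le n_0$, whose coefficients are linear maps of $\sD$. Only finitely many coefficients of negative index are non-zero, and they have finite rank. Indeed, this holds for the generators by Lemma \ref{weights}, and it passes to sums and products. By the residue theorem, we can define
\[
\tr Y:=\frac i{2\pi}\Tr\int_\Gamma(\mu-\xi)\,Y(\xi)\dd\xi,\qquad Y\in\mathcal A,
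\]
where $\Tr$ is the trace of a finite rank linear map of $\sD$.

The residue of a product $YZ$ is a finite sum $\sum_{m+n=-1}Y_mZ_n$ of products of Laurent coefficients. In each term one factor has finite rank, so $\Tr Y_mZ_n=\Tr Z_nY_m$. Absorbing the scalar $\mu-\xi$ into $Y$, we obtain
\[
\tr YZ=\tr ZY,\qquad Y,Z\in\mathcal A .
\]
By \eqref{word}, $K_u\in\mathcal A$. Thus the bounded operator $F(\mu)$ has finite rank on the dense subspace $\sD$. It then has the same range and the same trace on $L^2(\R^3)$, and $\Tr F(\mu)=2\tr K_u$.

\medskip\noindent
\textit{Step 2: A sum rule.} If $A$ is a differential operator of order at most one with polynomial coefficients, then $AG\in\mathcal A$. For two such operators put $(A\,|\,B):=\tr(AG\,BG)$.

Let $f$ and $h$ be polynomials in $x$. For $\psi\in\sD$, both $hG\psi$ and its Laplacian are in $L^2$, by Lemma \ref{weights}. So $hG\psi$ lies in the domain of $H_P$, and $G[H_P,h]G=[h,G]$. Since $f$ and $h$ commute, cyclicity gives
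\[
\big(f\,\big|\,[H_P,h]\big)=\tr f[h,G]=0 .
\]
We have $i[H_P,h]=\nabla h\cdot p-\frac i2\Delta h$. The choices $h=X_1X_2$ and $h=\frac12X_j^2$ yield
\begin{equation}\label{sumrule}
(f\,|\,X_1p_2+X_2p_1)=0,\qquad (f\,|\,X_jp_j)=\tfrac i2\,(f\,|\,1).
\end{equation}

\medskip\noindent
\textit{Step 3: Reduction to a derivative.} Put $\Sigma:=(X_1\,|\,X_1)+(X_2\,|\,X_2)$. Expanding the double commutator in \eqref{T2} gives
\begin{equation}\label{a}
4\tr GT_2=(r^2\,|\,1)-\Sigma .
\end{equation}
Expanding the commutators in \eqref{T1} gives $2T_1=D-L_3G$, where $D:=p_2GX_1-p_1GX_2$. Since $Gp_jG=i[X_j,G]$,
\[
M:=GD=i\,(X_2GX_1-X_1GX_2).
\]
With this notation,
\begin{equation}\label{b}
4GT_1^2=MD-(ML_3G+GL_3M)+G(L_3G)^2 .
\end{equation}
In the first two terms, we move any $X_j$ standing at the right end to the front. By \eqref{sumrule},
\begin{equation}\label{c}
\tr MD=i\,(X_1X_2\,|\,X_1p_2+X_2p_1)-i\,(X_2^2\,|\,X_1p_1)-i\,(X_1^2\,|\,X_2p_2)=\tfrac12(r^2\,|\,1).
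\end{equation}
Since $[X_1,L_3]=-iX_2$ and $[X_2,L_3]=iX_1$,
\begin{equation}\label{d}
\tr(ML_3G+GL_3M)=i\,\big(X_2\,\big|\,[X_1,L_3]\big)-i\,\big(X_1\,\big|\,[X_2,L_3]\big)=\Sigma .
\end{equation}
When \eqref{a}--\eqref{d} are combined, $\Sigma$ cancels. Using $\partial_\xi G=G^2$ and cyclicity, we get
\[
8\tr K_u=2\tr G(L_3G)^2-\tr r^2G^2=\tr\partial_\xi\big\{(L_3G)^2-r^2G\big\}.
\]

\medskip\noindent
\textit{Step 4: The residues.} An integration by parts on $\Gamma$ removes the factor $\mu-\xi$:
\[
\Tr F(\mu)=2\tr K_u=\frac14\cdot\frac i{2\pi}\Tr\int_\Gamma\big\{(L_3G)^2-r^2G\big\}\dd\xi .
\]
By \eqref{laurent}, the coefficient of $(\lambda_l-\xi)^{-1}$ in the integrand is
\[
L_3\Pi_l\,L_3S_l+L_3S_l\,L_3\Pi_l-r^2\Pi_l .
\]
Its trace is $2\langle L_3\Phi_l,S_lL_3\Phi_l\rangle-\langle\Phi_l,r^2\Phi_l\rangle=4s_l$. Finally, $\frac i{2\pi}\int_\Gamma(\lambda_l-\xi)^{-1}\dd\xi=1$ for $l\le n_0$. This proves \eqref{sl}. \qed

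\end{document}
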